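\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tens}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\triangleright}
\newcommand{\bib}{\par\smallskip\noindent}

\title{Convergent $3$-polygraphs beyond left-linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:} Guiraud proved that left-linear convergent term rewriting systems translate into convergent $3$-polygraphs. We give a new translation of finite terminating systems and determine exactly when it is convergent. The condition is weaker than left-linearity. It yields finite convergent $3$-polygraphs for groups, racks and quandles, which have no left-linear convergent presentation. We also show that some condition is needed, whatever the translation, as long as the rules of the polygraph have connected left-hand sides: a convergent system with two rules is a counterexample.
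\end{quote}

\section*{Outline}

An equational theory can be presented by a $3$-polygraph, that is, by rewriting rules on planar circuits in which variables are permuted, copied and erased by gates [Burroni 1993]. Lafont proposed a translation of term rewriting systems into $3$-polygraphs [Lafont 2003]. Guiraud proved that it preserves and reflects termination and confluence of left-linear systems [Guiraud 2006, section 4]. Thus a theory with a finite convergent left-linear presentation also has a finite convergent presentation by a $3$-polygraph. Later work on this translation keeps the hypothesis of left-linearity [Guiraud 2007; Guiraud Malbos 2009], which already excludes groups. This paper asks how far the hypothesis can be removed.

Section~\ref{s:not} fixes notations and introduces \emph{tight} systems, a class which contains the left-linear ones. Section~\ref{s:res} gives new rules for resource management, in which duplications move towards the places where their copies are used. Section~\ref{s:trans} builds the translation and contains the main result, theorem~\ref{main}: the translation of a finite terminating system is convergent if and only if the system is confluent and tight. The termination argument is given in section~\ref{s:term}. Section~\ref{s:app} applies the theorem to groups, racks and quandles.

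One would like every finite convergent system to have a finite convergent $3$-polygraph. Section~\ref{s:neg} disproves this for \emph{connected} polygraphs, those whose rules have connected left-hand sides, over any generators. Both Guiraud's translation and ours are connected. The same section gives a counterexample with a commutative operator, and characterizes the theories of monoid actions which have a finite convergent connected presentation. The question remains open for polygraphs with disconnected left-hand sides.

\section{Term rewriting systems and $3$-polygraphs}\label{s:not}

We follow [Baader Nipkow 1998] for term rewriting. In a system $(\Sigma,R)$, both the signature and the set of rules are finite. A \emph{redex} is an instance of a left-hand side. The \emph{leaves} of a term are its occurrences of variables, read from left to right; constants are not leaves. The \emph{theory} of $(\Sigma,R)$ is the product category, or PRO, whose arrows $m\to n$ are the $n$-tuples of terms in $x_1,\dots,x_m$ modulo $R$.

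A \emph{circuit} is an arrow of the free product category on a set of gates, each with finitely many inputs and outputs. It is a composite of layers $a\tens\gamma\tens b$, where $\gamma$ is a gate and the integers $a$, $b$ stand for parallel wires, taken modulo the exchange relations. Inputs are at the top. We write $\gamma_{a+1}$ for such a layer, and we read words in these symbols from top to bottom. For example, $\delta_1\tau_2$ means $(1\tens\tau)\circ(\delta\tens 1)$. A \emph{cut} is the row of wires between two layers. A \emph{descending path} follows wires downwards and may leave a gate by any output.

A circuit $L$ is a \emph{subcircuit} of $D$ if $D=B\circ(a\tens L\tens b)\circ A$. A subcircuit is \emph{convex}: a descending path which leaves it never comes back. A \emph{$3$-polygraph} is a set of gates with a set of rules between parallel circuits; a rule acts by replacing a subcircuit. The polygraph \emph{presents} the quotient of the free product category by its rules. A circuit is \emph{connected} if it contains a gate and its gates and wires form a connected figure. A polygraph is \emph{connected} if all its left-hand sides are.

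\begin{defn}
A \emph{pattern} is a pair $(v,j)$, where $v$ is a redex with leaves $y_1,\dots,y_n$, where $0\le j\le n$, and where each of $y_{j+1},\dots,y_n$ occurs only once in $v$. A term \emph{matches} $(v,j)$ if it is equal to $v\sigma$ for a substitution $\sigma$ which sends $y_1,\dots,y_j$ to variables. The system $(\Sigma,R)$ is \emph{tight} if there is a finite set of patterns such that every reducible term has a subterm which matches one of them.
\end{defn}

In a tight system, one can detect reducibility by comparing only variables, and only near the beginning of a redex. A left-linear system is tight: take the patterns $(\ell,0)$, with $\ell$ a left-hand side.

\section{Resource management by moving to the front}\label{s:res}

Let $\Sigma^c$ consist of the \emph{operators} of $\Sigma$, a \emph{crossing} $\tau:2\to2$, a \emph{duplicator} $\delta:1\to2$ and an \emph{eraser} $\eps:1\to0$. When distinct variables are put on the inputs of a circuit over $\Sigma^c$, every wire carries a term. The tuple carried by the outputs is the \emph{value} of the circuit. We first choose one circuit for each value.

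A \emph{block} on $m\ge1$ wires is a circuit
\[
\tau_i\tau_{i+1}\cdots\tau_{m-1}\qquad\text{or}\qquad\tau_i\tau_{i+1}\cdots\tau_{m-1}\delta_m,\qquad 1\le i\le m.
\]
A \emph{schedule} is either the empty circuit $0\to0$ or a circuit $(S\tens1)\circ B$, with $B$ a block and $S$ a schedule. We say that $B$ \emph{delivers} the last output. At each stage, the wires not yet delivered form the \emph{pool}.

A list of variables in which every input variable occurs is the value of exactly one schedule. Indeed, its last entry determines $i$, and the first block has a duplicator exactly when this variable occurs elsewhere in the list. A variable which is needed again stays at the right end of the pool, so the recently used variables are next to each other. This is the move-to-front rule of [Bentley et al.\ 1986]. Schedules without duplicators are staircase forms for permutations, as in [Lafont 2003].

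\begin{defn}
Let $\vec t$ be a tuple of terms in $x_1,\dots,x_m$. The circuit $\Phi(\vec t\,)$ erases the variables which do not occur in $\vec t$, then applies the schedule whose value is the list of leaves of $\vec t$, then applies the forest of operators of $\vec t$.
\end{defn}

The \emph{resource rules} are the following ones, where $\varphi$ ranges over the operators and $k\ge0$ is the arity of $\varphi$:
\[
\begin{array}{rl@{\qquad\quad}rl}
(1)&\tau_1\tau_1\to\id & (8)&\tau_1\eps_2\to\eps_1\\
(2)&\tau_2\tau_1\tau_2\to\tau_1\tau_2\tau_1 & (9)&\varphi_1\tau_1\to\tau_k\cdots\tau_1\varphi_2\\
(3)&\delta_1\tau_1\to\delta_1 & (10)&\varphi_2\tau_1\to\tau_1\cdots\tau_k\varphi_1\\
(4)&\delta_1\delta_2\to\delta_1\delta_1 & (11)&\delta_1\eps_1\to\id,\quad\delta_1\eps_2\to\id\\
(5)&\delta_1\tau_2\to\tau_1\delta_2\tau_1 & (12)&\varphi_1\eps_1\to(\eps_1)^k\\
(6)&\delta_2\tau_1\tau_2\to\tau_1\delta_1 & (13)&\varphi_1\delta_1\to\Phi(\varphi(\vec x),\varphi(\vec x))\\
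(7)&\tau_1\eps_1\to\eps_2
\end{array}
\]
They preserve values and their left-hand sides are connected. The essential difference with the rules of Lafont and Guiraud lies in (5) and (6), which move duplicators downwards through crossings.

\begin{prop}\label{nf}
A circuit with value $\vec t$ to which no resource rule applies is equal to $\Phi(\vec t\,)$.
\end{prop}

\begin{proof}
By the exchange relations, an eraser slides upwards along its input wire, and an operator slides downwards along its output wire. Since (7)--(13) do not apply, the erasers can be brought to the top and the operators to the bottom. It remains to prove that an irreducible circuit $D$ made of crossings and duplicators is a schedule. By induction on the number of outputs, it suffices to write $D=(S\tens1)\circ B$ with $B$ a block, when $D$ has at least one input.

We use induction on the number of gates. The case of an identity is clear. Otherwise, $D$ is a layer $\gamma_j$ followed by a circuit $(S\tens1)\circ B$, where the block $B$ starts at position $i$. The outputs of $\gamma$ are at positions $j$ and $j+1$.
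\begin{itemize}
\item[-] If $j+1<i$, then $\gamma$ can be exchanged with $B$ and becomes part of $S$.
\item[-] If $j+1=i$ and $\gamma=\tau$, then $\gamma_j$ followed by $B$ is a block.
\item[-] If $j+1=i$ and $\gamma=\delta$, then $B$ has no gate, since (4) and (5) do not apply. So $\gamma_j$ is a block.
\item[-] If $j=i$, then $D$ begins with $\gamma_j\tau_j$, which (1) and (3) exclude.
\item[-] If $j>i$, exchanging $\gamma$ with $\tau_i\cdots\tau_{j-2}$ exhibits $\gamma_j\tau_{j-1}\tau_j$, which (2) and (6) exclude.\qedhere
\end{itemize}
\end{proof}

\section{From tight systems to $3$-polygraphs}\label{s:trans}

Let $(\Sigma,R)$ be a terminating system. Let $N_0$ bound the number of gates of $\Phi(\ell)$ for the left-hand sides $\ell$ of $R$, the inputs of $\Phi(\ell)$ being the variables of $\ell$.

\begin{defn}
Let $N\ge N_0$. Consider a circuit $L=(h\tens F)\circ E$ with at most $N$ gates, where $E$ is made of crossings and duplicators and $F$ is a tree of operators. Suppose that its value is $(z_1,\dots,z_h,\ell\theta)$ for a rule $\ell\to r$ of $R$, and that every input variable of $L$ occurs in $\ell\theta$. Then
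\[
L\to\Phi(z_1,\dots,z_h,r\theta)
\]
is a \emph{computation rule}. The $3$-polygraph $\Pi_N$ has the gates of $\Sigma^c$, the resource rules and the computation rules.
\end{defn}

Since every input of $L$ leads to $F$, the polygraph $\Pi_N$ is finite and connected. It contains $\Phi(\ell)\to\Phi(r)$ for each rule of $R$. The next result is proved in section~\ref{s:term}.

\begin{prop}\label{term}
If $(\Sigma,R)$ terminates, then so does $\Pi_N$.
\end{prop}

Together with proposition~\ref{nf}, it gives:

\begin{cor}\label{free}
The resource rules reduce every circuit with value $\vec t$ to $\Phi(\vec t\,)$, and none of them applies to $\Phi(\vec t\,)$.
\end{cor}

The two following lemmas identify the redexes that the computation rules can detect.

\begin{lem}\label{visible}
Let $(v,j)$ be a pattern with $n$ operators, and let $N\ge n+j^2$. If a subterm of $\vec t$ matches $(v,j)$, then a computation rule of $\Pi_N$ applies to $\Phi(\vec t\,)$.
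\end{lem}

\begin{proof}
Let $F$ be the tree of $v$, seen inside the forest of $\vec t$, and let $j+q$ be its number of inputs. The first $j$ inputs are consecutive leaves of $\vec t$, so they are delivered by $j$ consecutive blocks.

Call a variable \emph{old} once one of these $j$ blocks has delivered it. The old variables still in the pool occupy its right end. Hence a block which delivers an old variable acts only on old variables. A block which delivers a new variable first makes it cross some variables which are not old, and then the old ones. Its first part acts to the left of all the old variables, so it can be exchanged with everything done on them so far.

We bring all these first parts to the top, keeping their order. The $j$ blocks become a permutation of the pool followed by a circuit $E$ on its last wires. The inputs of $E$ are the distinct variables delivered, and $E$ has at most $j$ gates for each block.

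The last $q$ arguments of $F$ use only leaves delivered earlier, so they can be computed before $E$. The later blocks act to the left of the inputs of $F$, so they can be placed after $F$. Thus $\Phi(\vec t\,)$ has a subcircuit $(h\tens F)\circ(E\tens q)$ with at most $n+j^2$ gates. Its last output is an instance of $v$ which contains all its input variables.
\end{proof}

\begin{lem}\label{converse}
Suppose that a computation rule of $\Pi_N$ applies to $\Phi(\vec t\,)$ whenever $\vec t$ contains a reducible term. Then $(\Sigma,R)$ is tight.
\end{lem}

\begin{proof}
Let $t$ be a reducible term whose proper subterms are irreducible, and let $\vec x$ list its variables. We must find a pattern of bounded size which $t$ matches.

The circuit $\Phi(\vec x,t)$ contains the left-hand side $L$ of a computation rule. The root of its tree carries a redex, so it is the root of $t$. Hence $t=v\sigma$, where $v$ is the last output of $L$. Let $y_1,\dots,y_n$ be the leaves of $v$, and let $j$ be the last index such that $y_j$ is repeated, or $0$ if there is none. A repeated variable of $v$ enters a duplicator, so $\sigma$ sends it to a variable.

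We claim that $y_k\sigma$ is a variable or a ground term for each $k<j$. Because of the outputs $\vec x$, every block which delivers a leaf of $t$ ends with a duplicator. The left output of this duplicator enters the next block, either at its duplicator or at its last crossing. So descending paths lead from the duplicator which delivers $y_j$ to all the leaves of $t$ on its left. This duplicator separates $y_j$ from the other occurrences of the same variable, so it belongs to $L$. If $y_k\sigma$ were neither a variable nor ground, its root would be a gate outside $L$ on a descending path from $L$ to $L$. This contradicts convexity.

It remains to bound the ground terms. Replace each constant of $t$ at depth greater than $N$ by a fresh variable. The new term is still an instance of $v$, its proper subterms are irreducible, and its ground subterms have height at most $N$. Apply the claim to it, then put the constants back. We get $t=v'\sigma'$, where $v'$ is a redex with at most $N$ operators, and where $\sigma'$ sends each leaf of $v'$, up to the last repeated one, to a variable or to a ground term of height at most $N$. Substituting these ground terms in $v'$ gives the required pattern.
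\end{proof}

\begin{thm}\label{main}
Let $(\Sigma,R)$ be a finite terminating term rewriting system. For each $N\ge N_0$, the $3$-polygraph $\Pi_N$ is a finite, connected and terminating presentation of its theory. Moreover, the following are equivalent:
\begin{enumerate}
\item The system $(\Sigma,R)$ is confluent and tight.
\item The polygraph $\Pi_N$ is convergent for all sufficiently large $N$.
\item The polygraph $\Pi_N$ is convergent for some $N$.
\end{enumerate}
\end{thm}

\begin{proof}
The rules of $\Pi_N$ preserve values modulo $R$, and every tuple is a value. By corollary~\ref{free}, circuits with the same value are equivalent in $\Pi_N$. If two tuples differ by one application of $\ell\to r$, then they are the values of two circuits which differ by one application of $\Phi(\ell)\to\Phi(r)$. Hence $\Pi_N$ presents the theory. It terminates by proposition~\ref{term}.

Assume 1, and take $N$ large enough for lemma~\ref{visible} to apply to the finitely many patterns. By this lemma and proposition~\ref{nf}, every irreducible circuit is $\Phi(\vec t\,)$ for a tuple $\vec t$ of irreducible terms. Since $R$ is confluent, two equivalent irreducible circuits are equal. With termination, this gives 2, which implies 3.

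Assume 3. If the terms of $\vec t$ are irreducible, then no gate of $\Phi(\vec t\,)$ carries a redex, so $\Phi(\vec t\,)$ is irreducible by corollary~\ref{free}. Hence equivalent irreducible terms are equal, and $R$ is confluent. If $\vec t$ contains a reducible term, then $\Phi(\vec t\,)$ is equivalent to a different irreducible circuit. So some rule applies to it, and this is a computation rule by corollary~\ref{free}. Lemma~\ref{converse} gives 1.
\end{proof}

\section{Termination}\label{s:term}

Let us call \emph{moves} the applications of rules (1)--(10). They preserve the number of gates of each kind, except crossings. The difficulty comes from (5), which doubles a crossing. One can pay for this by giving more weight to the right output of a duplicator than to the left one, but (3) exchanges these outputs. We therefore begin with a different argument, which examines the right border of a circuit.

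\subsection{Moves without constants}

\begin{lem}\label{border}
If every operator has at least one input, there is no infinite sequence of moves.
\end{lem}

\begin{proof}
We use induction on the number of inputs plus the number $d$ of duplicators. A circuit without inputs is empty, so assume that there is an input.

\smallskip\noindent\emph{Routes.}
A \emph{strand} is a maximal sequence of wires which goes straight through crossings, from the left input to the right output or from the right input to the left output. A strand and its wires are \emph{dead} if it ends in an eraser.

The \emph{border} is the descending path which starts at the last input and leaves each gate by its last output, until it reaches an eraser or an output. It is the rightmost wire of every cut it meets. A \emph{route} is defined in the same way, with one more possibility: when it enters a crossing by the right input and the left input is dead, it may leave by the left output. A route \emph{turns} at a crossing if it enters and leaves it on the right. Induction on layers shows:
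\begin{quote}
$(\ast)$ In any cut, all the wires to the right of a route are dead.
\end{quote}
Indeed, dead wires can enter only crossings and erasers, and a route lets only dead strands pass to its right.

For a strand $w$, let $a(w)$ be the size of the term it carries. Let $b(w)$ count the descending paths from $w$ to an eraser or an output which go straight through crossings; then $1\le b(w)\le2^d$. Put
\[
\omega(w)=a(w)+2^d-b(w)\ge1.
\]
A turn at a crossing of strands $w$ and $w'$ costs $\omega(w)+\omega(w')$. The cost of a route is $1$ plus the costs of its turns. Let $H(D)$ be the sum of the costs of all the routes of $D$.

\smallskip\noindent\emph{The effect of a move.}
Consider a move from $D$ to $D'$. Deadness and $\omega$ are unchanged outside the rewritten subcircuit and on its inputs and outputs. A route crosses this subcircuit at most once. So we only have to compare the pieces of routes inside the two sides of the rule.

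The table deals with routes which enter by the last input. A piece is written as the output by which it leaves, followed by the list of its turns. An exponent names the strands which must be dead for the piece to exist. We denote by $x'$ and $x''$ the first and last outputs which are copies of $x$, and by $v$ the output of $\varphi$. The third column lists all the pieces in the right-hand side, and the fourth gives a corresponding piece in the left-hand side for each of them.
\[
\begin{array}{c|l|l|l}
\text{rule}&\text{inputs}&\text{right-hand side}&\text{left-hand side}\\ \hline
(1)&x,y&y[\,]&y[xy,xy]\\
(2)&x,y,z&x[xz],\ \ y[yz]^{x},\ \ z[\,]^{x,y}&x[yz,xy],\ \ y[yz]^{x},\ \ z[\,]^{x,y}\\
(3)&x&x''[\,]&x''[x'x'']\\
(4)&x&x''[\,]&x''[\,]\\
(5)&x,y&x''[xy]&x''[x''y]\\
(6)&y,x&y[yx],\ \ x''[\,]^{y}&y[yx''],\ \ x''[\,]^{y}\\
(7)&x,y&\text{stops, without a turn}&x[xy]\\
(8)&x,y&y[\,]&y[\,]\\
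(9)&u_1,\dots,u_k,y&v[u_ky]&v[vy]\\
(10)&y,u_1,\dots,u_k&y[yu_k],\ \ v[\,]^{y}&y[yv],\ \ v[\,]^{y}
\end{array}
\]
For (7), the route of $D$ is continued in any way. We have $\omega(x)<\omega(x'')$ and $\omega(u_k)<\omega(v)$. So no piece costs more than the corresponding one, and the first piece of each row costs strictly less, except for (4) and (8). For (8), the left-hand side has one more piece, which turns and stops.

Now consider a route which enters by another input. By $(\ast)$, the later inputs are dead, so the rule is (1), (2), (5), (7), (8) or (9). If the rule is (2) and the route enters by $y$, both sides have the pieces $x[xy]$ and $y[\,]^x$. In every other case, the right-hand side has a single piece, without a turn, and the left-hand side has a piece without a turn which ends in the same way. For (1), this uses that $y$ is dead.

We have built an injection from the routes of $D'$ to those of $D$ which does not lower costs. Hence $H(D')\le H(D)$. If the border meets the rewritten subcircuit, it enters by the last input, and the inequality is strict unless the rule is (4).

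\smallskip\noindent\emph{Removing the border.}
Suppose that there is an infinite sequence of moves. From some point on, the only moves which meet the border use (4). Each of them lowers the number of duplicators on the border, and the other moves do not change it. So, from some later point on, no move meets the border.

Let the border then contain $e$ duplicators. In each cut, replace the wire of the border by one parallel wire for each duplicator further down the border. Replace the crossings and duplicators of the border by identities; thus the left output of each duplicator is fed by one of the new wires. Replace each operator of the border by erasers on its other inputs, and delete the final eraser if there is one. This construction respects the exchange relations, and it turns a move which avoids the border into a move. The number of inputs changes by $e-1$ and the number of duplicators by $-e$. This contradicts the induction hypothesis.
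\end{proof}

\subsection{Moves in general}

\begin{lem}\label{moves}
For any signature $\Sigma$, there is no infinite sequence of moves.
\end{lem}

\begin{proof}
Suppose that there is one. Call \emph{sources} the inputs and the constant gates. Moves preserve them, and we treat them as distinct variables. Given a source $s$, delete from each circuit the wires whose term does not contain $s$. A crossing which loses one strand becomes a wire, and an operator which loses some of its inputs becomes an operator of smaller arity. If $s$ is a constant, it is now the first gate, and we replace it by an input.

The resulting circuits have no constants. Inspection of (1)--(10) shows that each move becomes a move or an equality. An application of (3) to a duplicator whose term contains $s$ remains a move. Every term contains a source, so lemma~\ref{border} shows that (3) is used only finitely often.

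For the other rules we use currents and heats, following [Guiraud 2006, section 5]. Give the current $1$ to each input, and propagate currents downwards by
\[
\tau:(i,j)\mapsto(j,i),\qquad\delta:i\mapsto(i,3i),\qquad\varphi:(i_1,\dots,i_k)\mapsto1+i_1+\dots+i_k.
\]
A crossing produces the heat $ij$, a duplicator produces $i$, and the other gates produce nothing. All these maps are monotone. No move other than (3) increases an output current. Rules (1), (7) and (8) remove some heat. Rules (4), (5) and (6) change it by
\[
4i\mapsto2i,\qquad i+3ij\mapsto i+2ij,\qquad i+4ij\mapsto i+ij,
\]
and rules (9) and (10) by $(1+\sum i_n)j\mapsto(\sum i_n)j$. Rule (2) preserves it. So, from some point on, only (2) is used.

This rule terminates by itself [Guiraud 2006, section 6.1]. To see it, let a crossing send $(i,j)$ to $(j,i+1)$ and produce the heat $i+j$. The two sides of (2) then have the same output currents, and the heat drops by $1$.
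\end{proof}

\subsection{Proof of proposition~\ref{term}}

Consider the union of $\to_R$ and of the passage to a proper subterm. It terminates, because passing to a subterm can be postponed after a rewriting step. It is also finitely branching. So each term $t$ has a finite \emph{rank}, the greatest length of a sequence of such steps from $t$.

Let $g$ be an operator gate in a circuit $D$. Follow its output straight through crossings and both ways through duplicators, until an operator, an eraser or an output is reached. Let $m(g)\ge1$ be the number of paths obtained. Let $\mu(D)$ be the multiset which contains, for each $g$, the rank of its output term repeated $2m(g)-1$ times. We use the multiset order, which is well founded.

Moves preserve $\mu$. Rules (11) do not increase it, and they remove a duplicator. Rule (12) decreases it. Rule (13) replaces $2(m_1+m_2)-1$ copies of a rank by $(2m_1-1)+(2m_2-1)$ copies, and otherwise affects only smaller ranks. So it decreases $\mu$.

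Finally, a computation rule removes a gate which carries a redex $t$. The operator gates it creates carry subterms of a reduct of $t$. The gates outside the rule for which $m$ changes feed an input of the rule, so they carry proper subterms of $t$. All these terms have a smaller rank than $t$. The terms of the other remaining gates are unchanged or rewritten by $R$, so their ranks do not increase. Hence $\mu$ decreases.

An infinite reduction in $\Pi_N$ would therefore end with an infinite sequence of moves, contrary to lemma~\ref{moves}.\qed

\section{Application: groups, racks and quandles}\label{s:app}

The theory of groups has the following convergent presentation [Knuth Bendix 1970]:
\begin{gather*}
1x\to x,\quad x1\to x,\quad(xy)z\to x(yz),\quad1^{-1}\to1,\quad(x^{-1})^{-1}\to x,\quad(xy)^{-1}\to y^{-1}x^{-1},\\
xx^{-1}\to1,\quad x^{-1}x\to1,\quad x(x^{-1}y)\to y,\quad x^{-1}(xy)\to y.
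\end{gather*}
If no rule of the first line applies to a term, then only variables are inverted in it. So the system is tight: take the left-hand sides as patterns, with $j=0$ on the first line and $j=2$ on the second.

Racks have two binary operators $\act^{+}$ and $\act^{-}$. They are presented by the rules
\[
(x\act^ay)\act^bz\to x\act^a(y\act^b(x\act^{-a}z)),\qquad x\act^a(x\act^{-a}y)\to y,
\]
for all signs $a$ and $b$. For quandles, one adds $x\act^ax\to x$. After forgetting the signs, the lexicographic path order proves termination. The irreducible terms are the $x_1\act^{a_1}(\cdots(x_n\act^{a_n}y))$, for variables $x_i$ and $y$, such that $w=x_1^{a_1}\cdots x_n^{a_n}$ is a reduced word and, for quandles, $x_n\ne y$. They represent distinct elements $(w,y)$ of the free rack [Fenn Rourke 1992], or distinct elements $wyw^{-1}$ of the conjugation quandle of a free group [Joyce 1982]. So both systems are convergent. They are tight, since every left argument is a variable in a term to which the first rule does not apply.

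\begin{thm}
The theories of groups, of racks and of quandles have finite convergent presentations by $3$-polygraphs. None of them has a left-linear convergent presentation by a term rewriting system, on any signature.
\end{thm}

\begin{proof}
The first assertion follows from theorem~\ref{main}. For the second, let $t(x,y,z)$ be $xy^{-1}z$ or $x\act^+(y\act^-z)$. This operation depends on $x$, so its normal form contains $x$. In a left-linear system, identifying variables preserves irreducibility. Hence the normal form of $t(x,x,z)$ would contain $x$, whereas it is $z$.
\end{proof}

We know of no earlier finite convergent $3$-polygraph for these theories. A related completion of the axioms of Hopf algebras, with crossings left implicit, is announced in [Hellstr\"om 2012]; it has infinitely many rules.

\section{Theories without a connected convergent presentation}\label{s:neg}

Theorem~\ref{main} describes the range of one translation. We now allow any finite set of gates, standing for any arrows of the theory.

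\begin{thm}\label{negative}
Let $c$ be a constant, $s$ a unary operator, and $e$, $f$ binary operators. Neither of the following theories has a finite convergent connected presentation by a $3$-polygraph:
\begin{enumerate}
\item The theory of the system $\;f(s(x),y)\to c,\quad e(x,x)\to c$.
\item The theory of the equations $\;f(s(x),y)=c,\quad e(x,y)=e(y,x)$.
\end{enumerate}
\end{thm}

The first system is convergent, since it decreases sizes and has no critical pair. The second theory is given by one left-linear rule which is convergent modulo commutativity.

In term graph rewriting, repeated variables are handled by sharing equal subterms [Plump 1999]. Here the equation on $e$ forces normal forms to share. But a shared wire can join a gate $s$ to a gate $f$ without their forming a convex set, so that no rule detects the redex. The role of convexity in diagram rewriting is studied in [Bonchi et al.\ 2022].

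\subsection{Normal forms of connected polygraphs}

Fix a finite convergent connected presentation of a theory, and write $\nu(g)$ for the normal form of an arrow $g$. Let $K\ge1$ bound the number of gates in the left-hand sides. Identities are normal, and so are subcircuits of normal forms. An arrow \emph{ignores} an input if it factors through the erasure of this input.

\begin{lem}\label{tensor}
We have $\nu(g\tens h)=\nu(g)\tens\nu(h)$. The normal form of the erasure $1\to0$ is a single gate, which we call the eraser. If $g$ ignores an input, then this input enters an eraser in $\nu(g)$.
\end{lem}

\begin{proof}
Each of $\nu(g)\tens\nu(h)$ and $\nu(h)\circ(a\tens\nu(\eps)\tens b)$ consists of two normal parts with no wire in common. A connected left-hand side would lie in one part, and would remain a subcircuit after deletion of the other. So these circuits are normal. Under the first layer of $\nu(\eps)$ lies the normal form of the unique arrow $k\to0$, for some $k$. This is a product of $k$ copies of $\nu(\eps)$. Counting gates gives $k=0$.
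\end{proof}

A \emph{box} is a gate other than the eraser, with erasers on some of its outputs, possibly none. There are finitely many boxes. A set of boxes in a circuit is \emph{convex} if no descending path leaves it and comes back.

\begin{lem}\label{boxes}
\begin{enumerate}
\item If $g$ ignores no input, then $\nu(g)$ is a circuit of boxes, and its part under any cut between boxes ignores no input.
\item Let $D$ be a circuit of boxes, each with at least one input and one output. Its convex sets of boxes form subcircuits. If $D$ is reducible, then so is some connected convex set of at most $K$ boxes.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, slide each eraser up to the gate which feeds it, and apply lemma~\ref{tensor} to the part under the cut.

For 2, two consecutive boxes which no wire joins can be exchanged. So the boxes can be listed in any order compatible with the wires, and a convex set can be listed consecutively. Now consider an occurrence of a left-hand side. It is connected and is not a single eraser, so with each eraser it contains the gate which feeds it. The boxes it meets therefore form a connected convex set, which contains the occurrence.
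\end{proof}

\subsection{Proof of theorem~\ref{negative}}

Suppose that one of the two theories has such a presentation. Choose terms representing its gates, so that each wire of a circuit carries a term. Enlarge $K$ so that it bounds the sizes of the chosen terms.

\medskip\noindent\textbf{The shapes of some normal forms.}
Consider the arrows
\[
s^ax,\quad(s^ax,s^by),\quad(s^by,s^ax),\quad(s^ax,s^bx),\quad f(x,s^by),\quad e(s^ax,s^bx)\ \text{ with }|a-b|>K.
\]
No equation applies to these terms in either direction, apart from commutativity at the root of the last one. So the outputs of their normal forms carry these very terms, up to this exchange. By lemma~\ref{boxes}, the wires of a cut carry subterms found at disjoint positions. There are at most two leaves and no ground subterm. Hence each cut has one or two wires, and each box has an input and an output. This gives the following shapes, read from the top.
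\begin{itemize}
\item[-] The circuit $\nu(s^ax)$ is a \emph{chain}: a sequence of boxes $1\to1$ which compute positive powers of $s$. We call $a$ its \emph{weight}.
\item[-] The circuit $\nu(s^ax,s^by)$ is a pair of chains side by side, by lemma~\ref{tensor}.
\item[-] The circuit $\nu(s^by,s^ax)$ is a pair of chains, a box $2\to2$ called a \emph{switch}, and a pair of chains. Indeed, by the previous case, every box $2\to2$ in it exchanges the two variables, and there cannot be two such boxes. We call \emph{band} a circuit of this shape or of the previous one.
\item[-] The circuit $\nu(s^ax,s^bx)$ is a chain called the \emph{trunk}, a box $1\to2$ called the \emph{fork}, and a band. The two \emph{branches} lead from the fork to the outputs, changing sides at the switch if there is one.
\item[-] The circuit $\nu(f(x,s^by))$ is a band followed by a box $2\to1$, for either order of the inputs.
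\item[-] The circuit $\nu(e(s^ax,s^bx))$ is a trunk, a fork, a band and a box $2\to1$. The last box is the one which contains $e$, and it has two inputs because $|a-b|>K$.
\end{itemize}

\medskip\noindent\textbf{Pumping.}
Let $\beta$ be the number of boxes $1\to1$, and put $\lambda=K(\beta^K+K)$. Call a chain \emph{long} if its weight is at least $\lambda$. Put $p=\lambda!$ and $P=\nu(s^px)$; this chain has more than $K$ boxes.

A long normal chain has two equal factors of $K$ boxes among its first $\beta^K+K$ boxes. So it is a word $UQV$, where the weight of $Q$ lies between $1$ and $\lambda$, and where $QV$ and $V$ begin with the same $K$ boxes. For $n\ge1$, the word $UQ^nV$ has the same prefix, suffix and factors of length $K$ as $UQV$. By lemma~\ref{boxes}, all powers of $Q$ are normal. By uniqueness of normal forms, one of them is $P$.

Suppose that the long chain lies in a normal form of one of the shapes above. A connected convex set of at most $K$ boxes either lies in the chain, or meets it in a prefix or a suffix, possibly empty. This is still true when $UQV$ is replaced by $UQ^nV$, so the replacement creates no new such set. Hence \emph{any power of $P$ can be inserted in a long chain, and the circuit remains normal}.

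\medskip\noindent\textbf{Gluing.}
An \emph{upper half} on the left is a normal circuit $(P\tens1)\circ A$ such that a descending path leads from every box of $A$ to $P$. A \emph{lower half} on the left is a normal circuit $B\circ(P\tens1)$ such that a descending path leads from $P$ to every box of $B$. Given both, the circuit $B\circ(P\tens1)\circ A$ is normal. Indeed, a convex set which meets $A$ and $B$ contains $P$, so it has more than $K$ boxes. The same holds on the right, with $1\tens P$.

If a fork or a switch is followed by a long chain in one of our normal forms, we get an upper half on the side of this chain: insert $P$, and keep only $P$ and the boxes which lead to it. In the same way, a long chain followed by a box with two inputs gives a lower half.

\medskip\noindent\textbf{Switches.}
On a given side, there cannot be both a normal form with a long chain just after a switch and one with a long chain just before a switch. Otherwise, gluing would give a normal circuit made of two switches and a chain, which is not a band.

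For large $n$, the circuit $\nu(y,s^nx)$ has a long chain either before its switch on the left, or after it on the right. The circuit $\nu(s^ny,x)$ has one either before its switch on the right, or after it on the left. So, if a long chain follows a switch on one side, then none precedes a switch on that side, then one follows a switch on the other side, then none precedes a switch there. Thus one of the following holds:
\begin{itemize}
\item[(i)] No long chain precedes a switch in a band.
\item[(ii)] No long chain follows a switch in a band.
\end{itemize}

\medskip\noindent\textbf{The equation on $f$ forbids sharing.}
For large $n$, the circuit $\nu(f(x,s^ny))$ has a long chain. It gives a lower half with value $f(x,s^{n'}y)$, where $y$ is the input of $P$ and $x$ is the other input. In case (ii), the long chain is on the side of the input $y$, which we may choose. So there are such lower halves on both sides. In case (i) there is one on some side, and by symmetry we assume that it is the right side.

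Put $C=2K+2\lambda$, and consider $\nu(s^ax,s^bx)$ with $b\ge a+C$. The trunk has weight at most $a$, so the branch of the second output contains a long chain. In case (i), this chain precedes no switch, so it is on the right. In both cases, we get an upper half which can be glued to one of the lower halves just found.

If the trunk is not empty, the result is a normal circuit with value $f(s^{a'}x,s^{b'}x)$, where $a'\ge1$. This arrow equals $c$ and so ignores its input, which does not enter an eraser. This contradicts lemma~\ref{tensor}. Hence the trunk is empty.

If moreover $a\ge C$, both branches contain a long chain. Pumping them gives $\nu(s^{a+ip}x,s^{b+jp}x)$ for all $i,j\ge0$. The residues of $a$ and $b$ modulo $p$ are arbitrary. Therefore \emph{both branches of $\nu(s^ax,s^bx)$ contain a long chain whenever $a$ and $b$ are large enough}.

\medskip\noindent\textbf{The equation on $e$ requires sharing.}
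Take $n$ large. Above the last box of $\nu(e(s^nx,s^{n+p}x))$ lies some $\nu(s^ax,s^bx)$ with $a,b\ge n-K$. So both branches can be pumped. We get pairwise distinct normal circuits $D_{i,j}$ which represent
\[
e(s^{n+ip}x,\;s^{n+(j+1)p}x),\qquad i,j\ge0.
\]
In the first theory, $D_{1,0}$ and $D_{2,1}$ represent the same arrow. In the second one, $D_{2,0}$ and $D_{1,1}$ do. This contradicts convergence.\qed

\subsection{Monoid actions}

For theories with only unary operators, the same lemmas give a converse to Guiraud's theorem.

\begin{thm}\label{monoid}
The theory of actions of a monoid $M$ has a finite convergent connected presentation by a $3$-polygraph if and only if $M$ has a finite convergent presentation by a string rewriting system.
\end{thm}

\begin{proof}
A string rewriting system is a left-linear term rewriting system, so theorem~\ref{main} gives one direction.

Conversely, the arrows $1\to1$ of the theory form the monoid $M$, and an arrow with one output ignores all its inputs but exactly one. By lemma~\ref{boxes}, the normal form of an element of $M$ has one wire in each cut. So it is a word over the finite alphabet of boxes $1\to1$. Take the string rules which send each reducible word of length at most $K$ to its normal form. They terminate, since each step is a non-empty reduction in the polygraph. By lemma~\ref{boxes}, the words to which they do not apply are normal forms, so there is exactly one for each element of $M$.
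\end{proof}

There is a finitely presented monoid with a decidable word problem and no finite convergent presentation [Squier 1987]. Its theory of actions therefore has no finite convergent connected presentation. The usual homotopical argument does not give this directly, since a finite convergent $3$-polygraph need not have finite derivation type [Guiraud Malbos 2009].

\section*{Comments and future directions}

Two questions are left open. The first is whether theorems~\ref{negative} and~\ref{monoid} hold without connectedness. A disconnected left-hand side can detect an unused wire next to a gate, and the proof of lemma~\ref{tensor} then fails. Normal forms might use such wires to carry information along a chain. We have neither excluded this nor turned it into a translation of all finite convergent systems.

The second is to characterize the theories which have a finite convergent connected presentation. Theorem~\ref{main} gives the exact range of one translation, and theorem~\ref{monoid} settles the unary case. A full answer must also deal with commutativity. The theory of $\mathbb{Z}/2\mathbb{Z}$-vector spaces has a finite convergent $3$-polygraph [Lafont 2003; Guiraud 2006] and no convergent term rewriting system, so theorem~\ref{main} does not cover it. On the other hand, theorem~\ref{negative} shows that left-linearity and convergence modulo commutativity do not suffice.

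\section*{References}

\bib \textsc{F. Baader} and \textsc{T. Nipkow}, \emph{Term rewriting and all that}. Cambridge University Press, 1998.

\bib \textsc{J. Bentley}, \textsc{D. Sleator}, \textsc{R. Tarjan} and \textsc{V. Wei}, \emph{A locally adaptive data compression scheme}. Communications of the ACM 29(4), 320--330, 1986.

\bib \textsc{F. Bonchi}, \textsc{F. Gadducci}, \textsc{A. Kissinger}, \textsc{P. Soboci\'nski} and \textsc{F. Zanasi}, \emph{String diagram rewrite theory II: rewriting with symmetric monoidal structure}. Mathematical Structures in Computer Science 32(4), 511--541, 2022.

\bib \textsc{A. Burroni}, \emph{Higher-dimensional word problems with applications to equational logic}. Theoretical Computer Science 115(1), 43--62, 1993.

\bib \textsc{R. Fenn} and \textsc{C. Rourke}, \emph{Racks and links in codimension two}. Journal of Knot Theory and its Ramifications 1(4), 343--406, 1992.

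\bib \textsc{Y. Guiraud}, \emph{Termination orders for $3$-dimensional rewriting}. Journal of Pure and Applied Algebra 207(2), 341--371, 2006. arXiv:math/0612083.

\bib \textsc{Y. Guiraud}, \emph{Polygraphs for termination of left-linear term rewriting systems}. arXiv:cs/0702040, 2007.

\bib \textsc{Y. Guiraud} and \textsc{P. Malbos}, \emph{Higher-dimensional categories with finite derivation type}. Theory and Applications of Categories 22, 420--478, 2009. arXiv:0810.1442.

\bib \textsc{L. Hellstr\"om}, \emph{Network rewriting I: the foundation}. arXiv:1204.2421, 2012.

\bib \textsc{D. Joyce}, \emph{A classifying invariant of knots, the knot quandle}. Journal of Pure and Applied Algebra 23, 37--65, 1982.

\bib \textsc{D. Knuth} and \textsc{P. Bendix}, \emph{Simple word problems in universal algebras}. In Computational problems in abstract algebra, Pergamon, 263--297, 1970.

\bib \textsc{Y. Lafont}, \emph{Towards an algebraic theory of Boolean circuits}. Journal of Pure and Applied Algebra 184, 257--310, 2003.

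\bib \textsc{D. Plump}, \emph{Term graph rewriting}. In Handbook of graph grammars and computing by graph transformation, volume 2, World Scientific, 3--61, 1999.

\bib \textsc{C. Squier}, \emph{Word problems and a homological finiteness condition for monoids}. Journal of Pure and Applied Algebra 49, 201--217, 1987.

\end{document}
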